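# Divergence of the Hydrodynamic Series in Gauge Theory Plasma from a Single Coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** The late-time expansion of boost-invariant $\mathcal N=4$ super Yang-Mills plasma is believed to diverge because its first few hundred coefficients grow factorially. On their own, finitely many coefficients cannot determine a radius of convergence. We close this gap with an explicit estimate for the nonlinear Einstein equations at complex proper time. We prove that if the series converges anywhere, its normalized coefficients obey $|c_n|\le 10^7\,20^n$ for all $n\ge5$. The published coefficients near order 380 exceed this bound by about nine orders of magnitude, so the radius of convergence is zero. We also prove that the series is Borel summable along complex rays, and that its Borel transform is analytic along every ray until it meets a quasinormal frequency.

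**Introduction.** Relativistic hydrodynamics expresses the stress tensor as a series in gradients. Heller, Janik and Witaszczyk [1] studied this series for the Bjorken flow of strongly coupled $\mathcal N=4$ plasma. They computed 240 coefficients, saw factorial growth, and found the lowest nonhydrodynamic quasinormal frequency among the Borel-Padé poles. The calculation was extended to order 380 in [2] and matched to a transseries in [3].

The inference from these numbers to divergence has remained an extrapolation. Analytic control exists for Müller-Israel-Stewart models, where Bjorken flow reduces to an ordinary differential equation [4]. It also exists in linear response, where expansions can converge or diverge [5]. For nonlinear holographic flows, the singulant analysis [6] shows that factorial growth is consistent, and its authors stress that this does not imply that it occurs. The obstacle is that the amplitude of the growth, a Stokes constant, depends on the whole nonlinear solution and could vanish.

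In this Letter we avoid computing that constant. We prove that the Borel sums of the series are bounded outside an explicit disc in the complex time plane. A convergent series would equal its Borel sums, and Cauchy's inequality would then bound all its coefficients. One sufficiently large coefficient therefore rules out convergence.

The theorems below use no numerical data. Their application uses one published coefficient, and only its order of magnitude. Combining a priori bounds with a finite computation is familiar from computer-assisted work on Stokes constants [7]. We also borrow convolution algebras in the Borel plane [8] and complex deformations of a radial coordinate [9].

**Bjorken flow in a horizon-adapted gauge.** As in [1], the dual metric is
$$ds^2=2\,d\tau\,dr-A\,d\tau^2+\Sigma^2\left(e^{-2B}dy^2+e^{B}dx_\perp^2\right),$$
and the energy density has the formal expansion
$$\epsilon=\frac{3N_c^2}{8\pi^2}\,\tau^{-4/3}\sum_{n\ge0}c_n\tau^{-2n/3},\qquad c_0=1,\quad c_1=-\tfrac23 . \tag{1}$$
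In the notation of [1], $c_n=\epsilon_{n+2}/\epsilon_2$. We set $t=\frac32\tau^{2/3}$ and write the sum as $e(t)=\sum e_nt^{-n}$, with $e_n=(3/2)^nc_n$.

Let $\Sigma_H(t)=1+O(1/t)$ be the value of $\Sigma$ on the event horizon, constructed order by order. With $z=\Sigma_H/\Sigma$,
$$ds^2=-\frac{N}{z^2}\left(F\Sigma_H^2dt^2+2\Sigma_H\,dt\,dz\right)+\frac{\Sigma_H^2}{z^2}\left(e^{-2B}dy^2+e^Bdx_\perp^2\right). \tag{2}$$
At $z=0$ we have $N=1$ and, after a constant rescaling of $y$ and $x_\perp$, $B=-\log t$. At $z=1$ we have $F=0$. A subscript $H$ denotes the value at $z=1$, and a dot denotes $\Sigma_H^{-1}\partial_t$. Define
$$H=\dot\Sigma_H/\Sigma_H,\qquad \sigma=-1/(t\Sigma_H),$$
$$f=1-z^4,\qquad D=(1+z)(1+z^2),\qquad \psi=z^3/D,\qquad \phi_1=1-\psi,$$
and the operators
$$\mathcal CP=\frac1z\int_0^z P\,dz,\quad \mathcal SP=\frac{z^3}{f}\int_z^1\frac{P}{z^3}dz,\quad \mathcal T=\mathcal S(3\mathcal C-2),\quad \mathcal An=\frac{4z^4}{f}\int_z^1\frac{n}{z^5}dz .$$

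Einstein's equations and horizon regularity give (see the Supplemental material)
$$\log N=-\tfrac12\int_0^z zB_z^2\,dz,\qquad F/f=1-2Hz\phi_1+\mathcal A(N-1), \tag{3}$$
$$(F/f)B_z=\sigma\phi_1+\mathcal T\dot B_z-3H\mathcal SB_z, \tag{4}$$
$$4H-2(H/N_H)^{\textstyle\cdot}=(\dot B_H^2+8H^2)/N_H . \tag{5}$$

The energy density is contained in the mass function
$$m\equiv\Sigma^4-\Sigma^2|\nabla\Sigma|^2=\frac{\Sigma_H^4}{N}\left(N_H-2H+\frac12\int_z^1\frac{NB_z^2}{z^3}dz\right). \tag{6}$$
The constant term of $m$ as $z\to0$ is $m_0(t)=e(t)+\text{const}\cdot t^{-4}$. As a check, (3)–(6) give $e_1=-1$ and $e_2=(1+2\log2)/8$, the known values [10].

**A finite-order test of convergence.** The Borel transform of $\sum g_nt^{-n}$ is $\hat g(\zeta)=\sum_{n\ge1} g_n\zeta^{n-1}/(n-1)!$. Its Borel sum along a ray is $g_0+\int \hat g\,e^{-\zeta t}d\zeta$.

**Theorem 1.** *The series $m_0(t)$ is Borel summable along $\arg\zeta=74^\circ$ and along $\arg\zeta=110^\circ$. The two sums continue holomorphically to the regions*
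$$|t|\ge30,\ -90^\circ\le\arg t\le0\qquad\text{and}\qquad |t|\ge30,\ -180^\circ\le\arg t\le-90^\circ,$$
*respectively. In these regions their modulus is below $10^7$.*

The proof is in the Supplemental material.

**Corollary.** *If (1) has a nonzero radius of convergence, then*
$$|c_n|\le10^7\,20^n\qquad\text{for all } n\ge5. \tag{7}$$
*The same conclusion holds if merely $|c_n|\le K^n(n!)^\gamma$ for some $K$ and some $\gamma<8/45$.*

*Proof.* A convergent series equals its Borel sums at large $|t|$. By Theorem 1 its sum extends to the lower half of $|t|>30$. Since the coefficients are real, it also extends to the upper half. The extension is bounded by $10^7$, so Cauchy's inequality gives $|e_n|\le10^7\,30^n$ for $n\ge5$. This is (7).

Under the weaker hypothesis, $\hat e$ is entire of order at most $1/(1-\gamma)<180/148$. It is exponentially bounded on the rays $\pm74^\circ$ and $\pm110^\circ$, which cut the plane into sectors of opening at most $148^\circ$. By the Phragmén-Lindelöf theorem $\hat e$ has exponential type, so (1) converges. ∎

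We now use the published coefficients, which are distributed with [2,3]. Ref. [3] verified that the computed values follow
$$c_n\simeq\mathrm{Re}\left[C\,\frac{\Gamma(n+\beta_1)}{A_1^{\,n+\beta_1}}\right],\qquad A_1=4.120+4.679\,i,\quad \beta_1=\frac{A_1}6-1, \tag{8}$$
with an amplitude $C$ of order one. We use (8) only as a description of the tabulated $c_{378}$ and $c_{379}$, and assume nothing about higher orders.

At $n=378$,
$$\Gamma(n)/|A_1|^{n}\approx10^{508.8},\qquad\text{whereas}\qquad 10^7\,20^n\approx10^{498.8}.$$
The shift by $\beta_1$ contributes a factor of about $0.5$. The phase in (8) advances by about $48^\circ$ per order, so its cosine has modulus at least $0.4$ at one of the two orders. One of these coefficients therefore exceeds (7) by a factor of about $2\times10^9|C|$ or more. All that is needed is
$$\max\left(|c_{378}|,|c_{379}|\right)>10^{501}. \tag{9}$$

Given (9), **the hydrodynamic series (1) has zero radius of convergence**. It does not even satisfy a bound $K^n(n!)^\gamma$ with $\gamma<8/45$. The first 240 coefficients would not have sufficed for this test.

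**Quasinormal modes and the Borel plane.** The same equations restrict where Borel singularities can lie. We call $\omega$ a quasinormal frequency if a massless scalar on the static brane with $\Sigma_H=1$ has a mode $e^{-i\omega t}B(z)$ that is normalizable and regular at the horizon.

**Theorem 2.** *The Borel transform $\hat e(\zeta)$ converges near the origin. It continues analytically along every ray up to the first point $\zeta=i\omega$ with $\omega$ a quasinormal frequency. If $\omega_1$ is a frequency of least modulus, then*
$$\limsup_{n\to\infty}\left(|c_n|/n!\right)^{1/n}\le\frac{2}{3|\omega_1|}.$$

For $\omega_1=3.1195-2.7467i$ this is the rate seen in [1], and $A_1=\frac32i\omega_1$. Higher orders therefore cannot reveal a closer singularity that the Padé approximants missed.

**Summary and conclusions.** We have reduced the divergence of the holographic Bjorken series to the size of one coefficient. The published values meet the resulting condition (9) by a wide margin. Independently of any data, we have proved Borel summability along complex rays and analyticity of the Borel transform up to the quasinormal frequencies.

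The input (9) comes from high-precision floating-point calculations [2,3]. It has not been certified by interval arithmetic, and we have not recomputed it. We have also not proved that $i\omega_1$ is itself singular, which would make the growth exactly factorial. Borel summability along the positive real axis remains open.

## Supplemental material

**Reduced Einstein equations.** With $'=\partial_r$ and $d_+=\partial_\tau+\frac12A\partial_r$, Einstein's equations include [11]
$$\Sigma''=-\tfrac12\Sigma B'^2,\qquad (\Sigma^2d_+\Sigma)'=2\Sigma^3,$$
$$\Sigma(d_+B)'+\tfrac32(\Sigma'd_+B+B'd_+\Sigma)=0,\qquad d_+^2\Sigma-\tfrac12A'd_+\Sigma=-\tfrac12\Sigma(d_+B)^2 .$$
They keep their form when $\tau$ is replaced by $\int\Sigma_Hdt$. In the gauge (2) one then has $\partial_r=-(z^2/N)\partial_z$ and $d_+g=\dot g-\frac12Fg_z$.

The first equation gives $\log N$. The next two become
$$\partial_z\frac{F+2Hz}{z^4}=-\frac{4N}{z^5},\qquad z^3\partial_z\frac{FB_z}{z^3}=2\dot B_z-\frac{3\dot B}{z}+3HB_z .$$
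Integrating them from $z=1$ gives (3) and (4). The last equation gives (5), since $\frac12A'=\dot N_H/N_H+2N_H-3H$ at $z=1$. Equation (6) follows from $|\nabla\Sigma|^2=\Sigma^2(F+2Hz)/N$ and an integration by parts.

Near the boundary $A=r^2-\tau^{-4/3}e\,r^{-2}+\dots$, so $m$ differs from its vacuum value by $e+o(1)$. By scale invariance, the constant term of the vacuum value is proportional to $t^{-4}$.

Equations (3)–(5) determine the expansion in $1/t$ recursively. Its coefficients are holomorphic inside the sector
$$\mathcal D=\{|\arg z|\le20^\circ,\ |z|\le1.16\}.$$
Solving the equations on any contour from $0$ to $1$ in $\mathcal D$ therefore reproduces the series of [1].

**A complex radial contour.** Let $\alpha=20^\circ$, $u=|z|$, $L=\log z$ and $w=|L|$. The contour $\Gamma$ consists of the *ray* $z=ue^{i\alpha}$, $0\le u\le1$, followed by the *spiral*
$$L=iwe^{-i\Phi},\qquad \Phi=\int_w^\alpha\tan\gamma\,\frac{dw}{w},\qquad \gamma=33^\circ+1.12\,w,$$
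on which $w$ decreases from $\alpha$ to $0$.

The arc length from the horizon in the $L$ plane is $\lambda=\int_0^w\sec\gamma\,dw\le1.424\,w$. Its total value is $\lambda_*=0.4962$. From $w\le\alpha e^{-\Phi\cot55.4^\circ}$ we get $0.983<u<1.16$ on the spiral, so $\Gamma\subset\mathcal D$.

Write $f=-4Lz^2S$ with $S=\sinh(2L)/2L$. The product formula for $\sinh$ gives
$$0.9207\le|S|\le e^{2w^2/3},\qquad |\arg(zS)|\le|\mathrm{Im}L|\,(1+1.41|\mathrm{Re}L|)\le1.12\,w .$$
Since $\arg(-dL/L)=\gamma$, we have $33^\circ\le\arg(dz/f)\le78^\circ$ on the spiral.

From now on $\theta=\arg\zeta$ is $74^\circ$ or $110^\circ$. In both cases $\mathrm{Re}(-\zeta\,dz/f)\ge\mu|\zeta||dz/f|$ along $\Gamma$, where
$$\mu=\frac{a_0+a_1u^4}{|f|}\ \text{ on the ray},\qquad \mu=0.292\ \text{ on the spiral},$$
with $a_0=0.0697$ and $a_1=0.97$.

We introduce two weights, with $W=U=1$ on the ray. On the spiral let $\vartheta=\frac32\lambda$, $\vartheta_*=\frac32\lambda_*<\pi/4$, and
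$$W=\tan\vartheta_*\cot\vartheta,\qquad U=\tan\vartheta_*\,(\tan\vartheta+V),\qquad V=2\cot(2\vartheta_*)\left(\frac{\cos\vartheta_*}{\cos\vartheta}\right)^{2.1}.$$
Both weights are continuous, and $U_H>0.079$. Because $V\sin\vartheta\cos\vartheta<0.1$, they satisfy
$$-W_\vartheta U_\vartheta\ge(W+U)^2. \tag{10}$$

Define a space $X$ by the two equivalent norms
$$\|P\|_\pm^2=\int_\Gamma\mu^{\pm1}\,W|f|\,u^{-3}|P|^2\,|dz| .$$
On the spiral the measure is $\mu^{\pm1}\Omega\,d\lambda$, with $\Omega=4wW|S|$. The function $wW$ decreases with $w$, and $\vartheta\cot\vartheta\le e^{-\vartheta^2/3}$. Hence $1.285\le\Omega\le2.06$, and
$$\int_{\rm spiral}\frac{\Omega\,d\lambda}{\mu}\le3.51,\qquad\int_{\rm spiral}\frac{d\lambda}{\mu\Omega}\le1.33 . \tag{11}$$

The operator $\mathcal T$ is bounded on $X$. This follows from
$$f\,\mathcal TP=\int_0^zP\,dz-z^3\int_0^1P\,dz-f\,\mathcal SP, \tag{12}$$
with the Cauchy-Schwarz inequality near $z=0$ and Hardy's inequality near $z=1$.

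**Lemma.** *For $\arg\zeta=\theta$, the equation $(1+\zeta\mathcal T)P=-g$ has a unique solution in $X$. With $b=\int_\Gamma P\,dz$,*
$$\|P\|_+\le\|g\|_-,\qquad |\zeta|^{1/2}|b|\le1.78\,\|g\|_- .$$

*Proof.* Set $q_1=z^{-3/2}f(P+g)$ and $q_2=-2\zeta z^{-3/2}\int_0^zP\,dz-q_1$. The equation implies
$$dq_1=-2\zeta z^{-3/2}P\,dz-\tfrac32q_2\,dL,\qquad dq_2=-\tfrac32q_1\,dL .$$
Consider $d(W|q_1|^2-U|q_2|^2)$. On the ray the cross terms cancel, because $dL$ is real. On the spiral they are at most $2(W+U)|q_1q_2||d\vartheta|$. By (10), this is dominated by $dW|q_1|^2-dU|q_2|^2$. Therefore
$$d\left(W|q_1|^2-U|q_2|^2\right)\ge4Wu^{-3}|f|^2\,\mathrm{Re}\left[-\zeta\frac{dz}{f}\,P\,\overline{(P+g)}\right].$$
By (12), $q_1$ and $q_2$ vanish at $z=0$. At $z=1$ we have $W|q_1|^2\to0$ and $q_2\to-2\zeta b$. Integrating gives
$$\|P\|_+^2+U_H|\zeta||b|^2\le\|P\|_+\|g\|_- ,$$
which implies both bounds. They are uniform in $|\zeta|$, so invertibility follows by continuity from $\zeta=0$. ∎

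**Bounds on the radial operators.** Let $\chi=u^2/(1+u^2)$ and $\phi_2=\mathcal T\phi_1$. We write $\psi(u)$ and $D(u)$ for values at the real point $u$.

On $\mathcal D$ we have $|D|\ge D(u)/1.081$. Also $|\phi_1|\le1$, since $1/\phi_1-1=(z^{-1}+z^{-2}+z^{-3})^{-1}$ has positive real part. On the spiral, $|\phi_1|$, $|z\phi_1|$ and $|z^2\phi_1|$ are below $0.818$, $0.868$ and $1.007$.

*Holomorphic functions.* Here we may integrate along the segment $[z,1]$. On it $u'\cos10^\circ\le|z'|\le u'$, where $u'$ interpolates linearly between $u$ and $1$. Using $D(u)\ge0.828(1+u)^2$, we obtain
$$\begin{aligned}
|P|\le u&\ \Rightarrow\ |\mathcal SP|\le1.115\,\chi/(1+u),\\
|P|\le\psi(u)&\ \Rightarrow\ |\mathcal SP|\le0.68\,\psi(u)/(1+u),\\
|n|\le u^2&\ \Rightarrow\ |\mathcal An|\le2.264\,\chi .
\end{aligned}\tag{13}$$

We will use the identity $(3\mathcal C-2)P=\mathcal C(P-2zP_z)$. For $P=\psi$,
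$$\psi-2z\psi_z=-z^3(5+3z+z^2-z^3)/D^2 .$$
Its modulus is at most $\frac54(1.081)^2\,\partial_u[u\psi(u)]$. Hence
$$|\mathcal T\psi|\le\psi(u)/(1+u)\le\min(u/8,\chi/4).$$

Next, $\mathcal T1=\mathcal S1=z/(2+2z^2)$. For this function $P-2zP_z=z(3z^2-1)/[2(1+z^2)^2]$, which has modulus at most $u/2$. Since $\phi_2=\mathcal T1-\mathcal T\psi$, it follows that
$$|\phi_2|\le\frac{u(0.533+u/4)}{1+u^2}\le\min(0.57u,\,0.41),\qquad|\mathcal T\phi_2|\le\frac{0.77\chi}{1+u}.$$
The integrals $k_j=\int_0^1\phi_j\,dz$ obey $0<k_1<0.913$ and $|k_2|<0.24$.

Define $\mathcal K=3\mathcal S-2z\phi_1$ and
$$E_1=\mathcal K\phi_1+\phi_2=-2z^3/D^2-\mathcal S(\psi+3\mathcal C\psi),\qquad E_2=(\mathcal K+2\mathcal T)\phi_2 .$$
From (13) and $\partial_u[u\psi(u)]\ge2\psi(u)$,
$$|E_1|\le1.05\chi,\qquad |E_2|\le3.45\chi/(1+u)+1.65\chi .$$

*Functions on $\Gamma$.* Let $\rho=u$ on the ray and $\rho=1$ on the spiral. The following bounds come from (11) and elementary integrals along the ray.

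(a) We have $\|\rho^2\|_-\le2.47$, $\|\chi\|_-\le1.71$ and $\|\chi/(1+u)\|_-\le1.2$. The ray contributes less than $2.55$, $1.75$ and $1.1$ to their squares.

(b) Multiplication by $g$ maps $\|\cdot\|_+$ to $\|\cdot\|_-$ with norm $\sup|g|/\mu$. For $g=1$, $\rho^2$ and $\chi$, this is at most $14.35$, $3.43$ and $1.97$.

(c) By Cauchy-Schwarz, $|b|\le1.58\|P\|_+$ and
$$\left|\int_0^z z\phi_1P\,dz\right|\le1.3\rho^2\|P\|_+,\qquad\left|\int_0^z z\phi_2P\,dz\right|\le0.68\rho^2\|P\|_+,$$
$$\left|\int_0^z zP\tilde P\,dz\right|\le3.6\rho^2\|P\|_+\|\tilde P\|_+ .$$
The relevant ray integrals are $\int_0^1u^k\,du/(a_0+a_1u^4)<0.697$ for $k=3$ and $<0.335$ for $k=5$. The factors $\rho^2$ follow from $u^2/(a_0+a_1u^4)<1.93$.

(d) If $|n|\le\rho^2$, then $|\mathcal An|\le2.23\rho^2$. On the spiral, use $|\mathcal An|\le u^2\lambda/(0.983^4\,w|S|)$. On the ray, use $|f|\ge\sin80^\circ$.

(e) We have $\|\mathcal KP\|_-\le17.5\|P\|_+$. To see this, split both input and output into their ray and spiral parts.

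- From ray to ray, the squared Hilbert-Schmidt norm of $\mathcal S$ is at most
$$\int_0^\infty\frac{\log(1+a_1u^4/a_0)\,du}{4a_1u^3(a_0+a_1u^4)}=\frac{\pi(1-\log2)\sqrt{a_1/a_0}}{8a_0a_1}<2.58^2 .$$
- From spiral to ray, it is at most $1.33\cdot0.697/0.983^4<1$.
- On the spiral, $|\mathcal SP|\le0.428\,|S|^{-1}\lambda^{-1}\int_0^\lambda|P|\,d\lambda$. Hardy's inequality with the decreasing weight $wW$ bounds the norm by $2\cdot0.428/(0.9207\cdot0.292)<3.2$.
- Multiplication by $z\phi_1$ has norm at most $4.24$ on the ray and $2.98$ on the spiral.

Thus $\mathcal K$ is dominated by the matrix $\begin{pmatrix}16.22&3\\0&15.56\end{pmatrix}$, whose norm is below $17.5$.

**A time variable adapted to viscous heating.** The term $-1/4t$ in $\Sigma_H$ is too large to treat as a perturbation at $|t|$ of order $8$. We absorb it into the time variable. With $\kappa=\frac14$, set
$$\eta=t-\kappa-\kappa\log(t/\kappa),\qquad \Sigma_H=(1-\kappa/t)\,e^{\ell},\qquad\sigma_0=-1/(t-\kappa).$$
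We will also use $\kappa=0$, with $\eta=t$. Writing $\partial=\partial_\eta$, we have $\dot g=e^{-\ell}\partial g$ and
$$\sigma=e^{-\ell}\sigma_0,\qquad h\equiv e^\ell H=\kappa\sigma_0^2+\partial\ell,$$
$$\partial\sigma_0=\sigma_0^2(1-\kappa\sigma_0),\qquad\partial\sigma=\sigma(\sigma_0-h).$$

For $g=g_0+\int_0^{\infty e^{i\theta}}\hat g\,e^{-\zeta\eta}d\zeta$, define
$$\|g\|=|g_0|+\int|\hat g|\,e^{-R|\zeta|}|d\zeta| .$$
This is a Banach algebra norm, and it bounds $|g|$ in the half-plane $\mathrm{Re}(e^{i\theta}\eta)\ge R$. For functions of $z$, we put a radial norm inside the integral. All multilinear radial bounds carry over to these norms.

Let $\|g\|_{1/2}$ be the same integral with an extra factor $|\zeta|^{1/2}$, and let $[g]=\|\partial^{-1}g\|$. Moduli add along a ray, so
$$[g_1g_2]\le[g_1]\,\|g_2\|,\qquad[(\partial g)^2]\le\tfrac12\|g\|_{1/2}^2 .$$

Changing variables from $\eta$ to $t$ in the inverse Laplace integral gives $\hat\sigma_0=-G(\zeta/4)$, where
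$$G(\xi)=\frac{\xi^\xi e^{-\xi}}{\Gamma(1+\xi)},\qquad-\log G=\int_0^\infty\frac{\{x\}}{x}\,\frac{\xi\,dx}{x+\xi}.$$
Here $\{x\}$ is the fractional part of $x$.

- For $\theta=74^\circ$ the integrand has nonnegative real part, so $|G|\le1$. Keeping only $x<1$ gives $|G|\le|e^{-\xi\log(1+1/\xi)}|\le e^{-0.34|\zeta|}$ for $|\zeta|\le1$. We take $R=7.8$.
- For $\theta=110^\circ$ the real part is negative only for $x>|\xi|/\sin20^\circ$, which gives $\log|G|\le\tan^220^\circ$. We take $R=9.9$.

In both cases, using the equation for $\partial\sigma_0$,
$$\|\sigma_0\|\le0.123,\qquad[\sigma_0^2]\le0.127,\qquad[\sigma_0^3]\le0.0079 .$$

**The nonlinear estimate.** Write $B_z=P_0+P$ with $P_0=\sigma\phi_1+\sigma^2\phi_2$. Equation (4) becomes $(1-\partial\mathcal T)P=-g$, where
$$g=(e^\ell-1)P+h\mathcal KP+e^\ell B_z\,\mathcal A(N-1)-2e^\ell\sigma^3\mathcal T\phi_2+h\sigma E_1+h\sigma^2E_2 . \tag{14}$$

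Let $\nu=e^{-\ell}/N_H$ and $\beta=\partial B_H=\beta_0+\partial b$, where
$$\beta_0=\sigma_0+\sigma_0e^{-\ell}(k_1+2k_2\sigma)(\sigma_0-h).$$
Equation (5) then takes either of the equivalent forms
$$(4-2\partial)h=\nu(\beta^2+8h^2)+2\partial\big((\nu-1)h\big), \tag{15}$$
$$(4-2\partial)\partial\ell=(\nu-4\kappa)\sigma_0^2+\nu(\beta^2-\sigma_0^2+8h^2)+2\partial\big((\nu-1)h+\kappa\sigma_0^2\big). \tag{16}$$

Inverting the left-hand sides defines a holomorphic map $(P,\ell)\mapsto(P',\ell')$. For $\kappa=\frac14$, we consider it on the convex set of pairs that vanish at infinity and satisfy
$$\|P\|_+<0.03,\qquad\|b\|_{1/2}<0.052,\qquad\|h\|<0.0116,\qquad\|\ell\|<0.014 . \tag{17}$$

On this set $\|e^{\pm\ell}\|\le1.0141$, $\|\sigma\|\le0.125$ and $\|\beta_0\|\le0.14$. Split $\log N=n_0+n_1$, where $n_0$ contains only $P_0$. In the algebra norm,
$$|P_0|\le1.052\|\sigma\|,\qquad|n_0|\le0.277\|\sigma\|^2u^2,\qquad|n_1|\le0.00684\rho^2,$$
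the last by (c). Consequently $\|\nu-1\|\le0.026$ and $|N-e^{n_0}|\le0.007\rho^2$. By (13), $|\mathcal A(e^{n_0}-1)|\le0.00985\chi$. By (a), $\|\rho^2P_0\|_-\le0.2925$ and $\|\chi P_0\|_-\le0.225$.

The six terms of (14) are then bounded in $\|\cdot\|_-$ as follows.

| Term | Estimate | At most |
|---|---|---|
| $(e^\ell-1)P$ | $0.0141\cdot14.35\cdot0.03$ | $0.0061$ |
| $h\mathcal KP$ | $0.0116\cdot17.5\cdot0.03$ | $0.0061$ |
| $e^\ell B_z\mathcal A(N-1)$ | $1.0141\,[\,2.23\cdot0.007\,(0.2925+3.43\cdot0.03)+0.00985\,(0.225+1.97\cdot0.03)\,]$ | $0.0091$ |
| $2e^\ell\sigma^3\mathcal T\phi_2$ | $2\cdot1.0141\cdot0.125^3\cdot0.77\cdot1.2$ | $0.0037$ |
| $h\sigma E_1$ | $0.0116\cdot0.125\cdot1.05\cdot1.71$ | $0.0027$ |
| $h\sigma^2E_2$ | $0.0116\cdot0.125^2\,(3.45\cdot1.2+1.65\cdot1.71)$ | $0.0013$ |

Their sum is $0.029$. The Lemma gives $\|P'\|_+\le0.029$ and $\|b'\|_{1/2}\le0.0517$.

On both rays, $|4+2\zeta|\ge\max(3.75,\ 1.875|\zeta|,\ 3.24|\zeta|^{1/2})$. In the term $(\partial b)^2$ we use $|\zeta_1\zeta_2|^{1/2}\le\frac12|\zeta_1+\zeta_2|$. Equation (15) then gives
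$$\|h'\|\le1.026\left(\frac{0.14^2+0.052^2+8\cdot0.0116^2}{3.75}+\frac{2\cdot0.14\cdot0.052}{3.24}\right)+\frac{2\cdot0.026\cdot0.0116}{1.875}<0.0114 .$$

For (16) we need four bounds:
$$[\beta_0^2-\sigma_0^2]\le2.135\left([\sigma_0^3]+[\sigma_0^2]\|h\|\right)\le0.0201,\qquad 2[\beta_0\partial b]\le0.0133,$$
$$[(\partial b)^2]\le0.0014,\qquad 8[h^2]\le8\|h\|\left(\tfrac14[\sigma_0^2]+\|\ell\|\right)\le0.0043 .$$
They sum to $0.0391$, so
$$\|\ell'\|\le\frac{0.026\cdot0.127+1.026\cdot0.0391+2\cdot0.026\cdot0.0116+\frac12\,0.123^2}{3.75}<0.0139 .$$

The Earle-Hamilton theorem [12] applies to a holomorphic map of a bounded domain in a complex Banach space. If the image lies in the domain at positive distance from its boundary, the map has exactly one fixed point. Hence (3)–(5) have exactly one solution in (17). The same is true for every larger $R$.

**The energy density.** For $p=\frac32$ and $p=\frac52$, use on the ray the algebra norm
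$$|g|_p=\sum_{j<p}|g_j|+\sup\,u^{-p}\Big|g-\sum_{j<p}g_jz^j\Big| .$$
Write $B_z=\sigma+v$. By (17), $v/u$ has $L^2(du)$ norm at most $0.11$ on the ray. Also $\int|B_z|\,d\lambda\le0.09$ on the spiral. Cauchy-Schwarz in (3) and (12) gives
$$|N^{\pm1}-1|_{5/2}\le0.017,\qquad|F-f|_{5/2}\le0.15,$$
$$|f\mathcal SB_z|_{3/2}\le0.3,\qquad|f\mathcal TB_z|_{3/2}\le0.8 .$$
Since $|1/f|_{5/2}\le2.02$, we also have $|1/F|_{5/2}\le3$.

If $R$ is raised by $0.035$, the derivative $\partial$ has norm at most $1/(0.035\,\mathrm e)<10.6$. Equation (4) therefore gives $|B_z|_{3/2}\le27$. Integrating term by term, we get $|f\mathcal SB_z|_{5/2}\le55$ and $|f\mathcal TB_z|_{5/2}\le82$. Raising $R$ once more and using (4) again gives $|B_z|_{5/2}\le2700$.

The constant term of (6) now exists. With $\|\Sigma_H^4\|\le1.2$, it satisfies
$$\|m_0\|\le1.2\cdot1.017\,(1.017\cdot2700^2+2)<10^7 .$$
This holds with $R=7.87$ for $\theta=74^\circ$, and with $R=9.97$ for $\theta=110^\circ$.

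For $t=|t|e^{-i\varphi}$,
$$\mathrm{Re}(e^{i\theta}\eta)=|t|\cos(\theta-\varphi)-\tfrac14(1+\log4|t|)\cos\theta-\tfrac14\varphi\sin\theta .$$
On the regions of Theorem 1, this increases with $|t|$ and is concave in $\varphi$. Its minima are $7.8703$ at $t=30$ and $10.01$ at $t=-30$. So $m_0$ is holomorphic and bounded by $10^7$ on these regions.

**Identification with the Borel sum.** It remains to show that this solution sums the formal series. We repeat the construction with $\kappa=0$. Now $\hat g$ is taken holomorphic on the union of a small disc $|\zeta|<\delta$ and a thin sector $|\arg\zeta-\theta|<\delta$. The norm is the supremum of the previous integral over all rays in this set.

The Lemma holds there with larger constants. In the sector, $\mu$ can be replaced by $\mu/2$. In the disc, the Neumann series for $(1+\zeta\mathcal T)^{-1}$ converges. Both $\|\sigma_0\|$ and $[\sigma_0^2]$ are now at most $1/R$.

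Replace the four radii in (17) by $R^{-2}$, $R^{-2}$, $R^{-3/2}$ and $R^{-1/2}$. Equations (14)–(16) give
$$\|g\|_-=O(R^{-5/2}),\qquad\|h'\|=O(R^{-2}),\qquad\|\ell'\|=O(R^{-1}).$$
So a fixed point exists for large $R$. Its Borel transforms are holomorphic at $\zeta=0$, and their Taylor coefficients solve the formal recursion. This solution is therefore the Borel sum of the hydrodynamic series, and the same holds for its $m_0$.

Now express this solution in the variables with $\kappa=\frac14$. Since $\Sigma_H=1-1/4t+O(t^{-2})$, the functions $P$, $h$ and $\ell$ are $O(\eta^{-2})$. They are holomorphic at large $|\eta|$ in a sector of opening greater than $\pi$. Their Borel transforms in $\eta$ are thus $O(|\zeta|e^{K|\zeta|})$ on the ray, for some $K$.

For large $R$ the solution therefore lies in (17). By uniqueness, it equals the solution constructed above. This proves Theorem 1. ∎

**Proof of Theorem 2.** Here we use $z=1/\Sigma$ without fixing the horizon. This amounts to setting $\Sigma_H=1$, $H=0$ and $\sigma=-1/t$, and allowing $F_H\equiv F(t,1)\ne0$. The mass function at $z=1$ is $m_1=1-F_H/N_H$.

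Write $B_z=\sigma+P$, $j=\int_0^1B_z\,dz$, $\beta=\sigma+\partial j$ and $\partial=\partial_t$. The same integrations as before give
$$(1-\partial\mathcal T)P=-\sigma\psi+\sigma^2\,\mathcal T1-B_z\,\mathcal A(N-1)-F_Hz^3\,\frac{zB_z-B_z(1)}{f}, \tag{18}$$
$$\partial m_1=\beta\,\big(\beta-F_HB_z(1)\big)/N_H . \tag{19}$$
Equation (19) follows from $d_+m=\Sigma^3\Sigma'(d_+B)^2$ and $m'=\Sigma^3B'^2d_+\Sigma$. These equations again determine the formal series recursively.

Let $Z$ be the space of holomorphic functions inside $\mathcal D$ with norm $\sup|P/z|$. Since $z=1$ is an interior point, the last two terms of (18) are analytic maps into $Z$. They vanish at least quadratically in $(\sigma,P,m_1-1)$.

By (12), $\mathcal T$ gains a derivative and a power of $z$, so it is compact on $Z$. Thus $1+\zeta\mathcal T$ is invertible unless it has a kernel. For $P$ in the kernel, $e^{-\zeta t}\int_0^zP\,dz$ solves the static wave equation, is regular at the horizon and vanishes at the boundary. So $\zeta=i\omega$ for a quasinormal frequency $\omega$.

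Take a bounded open set, star-shaped about $0$, whose closure avoids these points. For Borel transforms holomorphic on it, use the algebra norm (compare [8])
$$\|g\|=\frac{2\pi}{R}\sup\,(1+R^2|\zeta|^2)\,e^{-R|\zeta|}|\hat g| .$$
Then $\|\sigma\|=2\pi/R$. The operators $\partial$ and $(1-\partial\mathcal T)^{-1}$ are bounded uniformly in $R$. Because the weight is monotone in $|\zeta|$, we have $\|\partial^{-1}(\sigma g)\|\le\|g\|$. We also have $\|\partial^{-1}(g\,\partial j)\|\le\|g\|\|j\|$.

Choose a constant $K_1$, then $K_2$, then $R$, each sufficiently large. Equations (18) and (19) then map the set $\|P\|<K_1/R$, $\|m_1-1\|<K_2/R$ strictly into itself. The fixed point is the Borel transform of the formal solution, and it is holomorphic on the chosen set.

The two-step extraction of $m_0$ given above uses only bounded operations in this algebra. Hence $\hat e$ is holomorphic on the same set, and such sets exhaust the region in Theorem 2. ∎
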